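\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\kk}{{\bf k}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\nl}{\mathrm{nl}}

\begin{document}

\title{Entropy production of the stochastic Amari neural field beyond linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy production of the stochastic Amari model has been computed
for the linearized equation, where a symmetric synaptic kernel and a
spatially white noise give thermal equilibrium. We treat the full
nonlinear equation. We derive an exact identity for its entropy
production rate and prove that the rate vanishes only when the synaptic
kernel is the noise covariance times a function of the presynaptic
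position. We then compute the rate in closed form, with an error bound,
when the collective noise is weak and the activity relaxes to stable
fixed patterns. Local fluctuations need not be small, and multistable
states and wandering bumps are allowed. The rate is the linear formula,
evaluated with a noise-averaged gain, plus a nonnegative term of the same
order produced by the nonlinear part of the local response. In the bulk
both terms are explicit sums over Fourier modes. The new term remains
strictly positive in the white-noise limit at fixed local variance, even
for symmetric kernels.
\end{abstract}

\maketitle

\section{Irreversibility of neural activity and the linear approximation}
\label{sec:intro}

Neural field equations describe a piece of cortex through an activity
$u(x,t)$ which decays locally and is sustained by the firing of the
surrounding tissue~\cite{WC,Amari}. Since recordings of brain activity
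break detailed balance~\cite{Lynn}, one would like to know which
ingredients of such models make them irreversible, and by how much.
Lucente, Gradenigo and Salasnich~\cite{LGS} answered this question for the
Amari model linearized around a homogeneous state. With $\Lambda$ the
linear force, $\Gamma$ the noise covariance and $\mathsf C$ the stationary
covariance of the field, they obtained the entropy production rate
\begin{equation}
\sigma_\lin=\Tr\big[(\Lambda^\tp\Gamma^{-1}-\Gamma^{-1}\Lambda)\Lambda\mathsf C\big].
\label{eq:LGS}
\end{equation}
For a translation invariant system with eigenvalues
$\lambda_\kk=-\kappa_\kk+i\omega_\kk$ this becomes
$\sum_\kk\omega_\kk^2/\kappa_\kk$, so that every symmetric kernel gives
equilibrium.

Linearizing the sigmoid requires the field to fluctuate little at every
point. This asks much more than small fluctuations of spatial averages.
A noise with local variance $v$ and correlation length $\ell$ excites the
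collective modes with a strength $\eps\sim v\ell^d$, which can be tiny
while each point explores the whole sigmoid. A nearly white noise of
fixed strength is precisely of this kind.

In this paper we keep the sigmoid and use $\eps$ as the only small
parameter. Our main result, Eq.~\eqref{eq:main}, gives the entropy
production for inhomogeneous kernels and states, up to an error
$O(\eps^{1/2}\log^2\eps)$. Around a homogeneous state, and in the
white-noise limit, it reads
\begin{equation}
\sigma=\sum_\kk\bigg[\frac{\omega_\kk^2}{\kappa_\kk}
+|w_\kk|^2\sum_{n\ge2}c_n\,
\frac{n\,(n+\kappa_\kk+\omega_\kk^2/\kappa_\kk)}{(n+\kappa_\kk)^2+\omega_\kk^2}\bigg].
\label{eq:bulk}
\end{equation}
Here $w_\kk$ is the Fourier transform of the synaptic kernel, the
eigenvalues are computed with the noise-averaged gain, and the
coefficients $c_n\ge0$ are given in Eq.~\eqref{eq:cn}. The second term
disappears as $v\to0$, and the result of Ref.~\cite{LGS} is recovered.
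At fixed $v$ it is of order one, and it does not vanish for symmetric
kernels.

The paper proceeds as follows. Sec.~\ref{sec:known} recalls the definition
of entropy production and the closest earlier results.
Sec.~\ref{sec:model} defines the model and its stationary state. In
Sec.~\ref{sec:exact} we derive an identity for $\sigma$ valid at any
coupling and noise strength, together with the exact condition for
equilibrium. Sec.~\ref{sec:attractor} shows that for small $\eps$ the
synaptic input stays near the attractor of a mean-field equation, and
Sec.~\ref{sec:main} uses this fact to evaluate the identity.
Eq.~\eqref{eq:bulk} is obtained in Sec.~\ref{sec:bulk}, and
Sec.~\ref{sec:concl} contains the conclusions.

\section{Entropy production in fluctuating fields and neural networks}
\label{sec:known}

Let $\mathcal P$ be the law of a stationary trajectory on $[0,t]$ and
$\overline{\mathcal P}$ the law of the same trajectory read backwards.
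Following Lebowitz and Spohn~\cite{LS}, we set
\begin{equation}
\Sigma(t)=\log\frac{d\mathcal P}{d\overline{\mathcal P}},\qquad
\sigma=\frac{\av{\Sigma(t)}}{t}.
\end{equation}
The mean of $\Sigma(t)$ is a relative entropy, so $\sigma\ge0$, with
equality exactly for reversible dynamics.

For linear forces $\sigma$ is well understood~\cite{GL,LGS}. Recent work
separates its oscillatory and nonnormal parts~\cite{NKI} and evaluates it
for large random networks~\cite{CGN}. For nonlinear equations in Hilbert
space, Duan, Zhang and Zimmer~\cite{DZZ} and Li, Zhao and Zhu~\cite{LZZ}
give conditions under which $\sigma$ is the mean square of the
irreversible drift; see also Ref.~\cite{LG}. These expressions involve
the stationary measure, which for the Amari model is unknown. Explicit
nonlinear results exist for mean-field spin models~\cite{GB} and for the
rate per neuron of random recurrent networks, through dynamical mean-field
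theory~\cite{PAP}. In the regime studied here the rate per neuron tends to
zero, and the quantity to be computed is the finite total. We are not
aware of an earlier formula for it in the nonlinear Amari model.

Several ingredients of our derivation come from earlier work. Kuehn and
T\"olle~\cite{KT} found a gradient structure for Amari fields with
sign-definite symmetric kernels. The replacement of the sigmoid by its
Gaussian average is known from mean-field limits of noisy
networks~\cite{THF,AM}. The splitting of the firing rate into a linear
response and a residual noise has been used for the covariances of random
networks~\cite{Clark}. Our integration by parts is a stationary version of
a formula of Wang~\cite{Wang}, and the localization argument of
Sec.~\ref{sec:attractor} follows the strategy of Freidlin and
Wentzell~\cite{FW}.

\section{Nonlinear stochastic Amari model: the stationary state}
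\label{sec:model}

The domain $\Omega$ is a torus, the closure of a bounded open set, or a
finite set of sites, with total volume one. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the scalar product and norm of $L^2=L^2(\Omega)$, and
$\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. For a random vector we set
$\|X\|_j=\av{\|X\|^j}^{1/j}$. A function placed among operators acts by
multiplication. In units of the relaxation time the model is
\begin{equation}
du_t=[-u_t+Wf(u_t)]\,dt+\sqrt2\,Q^{1/2}dB_t ,
\label{eq:model}
\end{equation}
where $B$ is a cylindrical Wiener process, $W$ has the synaptic kernel
$w(x,y)$, and $Q$ has a continuous covariance kernel $q(x,y)$. The noise
covariance of Ref.~\cite{LGS} is $\Gamma=2Q$. We call $v(x)=q(x,x)$ the
local variance, and we assume throughout:
\begin{itemize}
\item[(A)] The activation function $f$ is nonconstant and of class $C^2$.
The quantities $|f|,|f'|,|f''|,|w|,v$ are bounded by a constant $M$. The
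operator $Q$ is injective, and $W=QJ$ for a bounded operator $J$.
\end{itemize}
The last condition says that the kernel is at least as smooth as the noise
covariance. It is automatic on a finite set, and the size of $J$ will
enter none of the final estimates. Define
\begin{equation}
K=Q^{1/2}J,\qquad A(u)=Kf'(u)Q^{1/2}.
\end{equation}
Then $W=Q^{1/2}K$, the operator $K$ is Hilbert--Schmidt, and $A(u)$ is of
trace class. We denote by $e_i$ the orthonormal eigenvectors of $Q$, by
$q_i$ its eigenvalues, and by $\partial_i$ the derivative along
$Q^{1/2}e_i$.

The drift is Lipschitz on $L^2$, so Eq.~\eqref{eq:model} is well
posed~\cite{DPZ}. The solution is an Ornstein--Uhlenbeck process plus a
synaptic input. If the latter starts from zero, it stays in the compact set
\begin{equation}
\mathcal B=\{Wr:\|r\|\le 2M\}.
\end{equation}
The Krylov--Bogoliubov theorem therefore gives an invariant law $\mu$. Any
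stationary solution can be written as $u_t=z_t+h_t$, with $h_t=Q^{1/2}p_t$
and
\begin{equation}
z_t=\sqrt2\int_{-\infty}^te^{-(t-s)}Q^{1/2}dB_s,\qquad
p_t=\int_{-\infty}^te^{-(t-s)}Kf(u_s)\,ds .
\label{eq:zp}
\end{equation}
Thus $p$ is the synaptic input measured in units of the noise. The field
$z$ is Gaussian and reversible, with
$\av{z_t(x)z_0(y)}=e^{-|t|}q(x,y)$. We call $\nu$ its law at a fixed time.

The laws $\mu$ and $\nu$ are equivalent. Statements of this type are
classical~\cite{Shigekawa,BR}, and here a short argument suffices. A change
of the time variable in $p_0$ gives
\begin{equation}
u_0=\sqrt2\int_{-\infty}^0e^sQ^{1/2}(dB_s+\theta_s\,ds),\qquad
\theta_s=\sqrt2\,e^sKf(u_{2s}).
\end{equation}
The drift $\theta$ is adapted, because $2s\le s$, and
$\int\|\theta_s\|^2ds\le M^2\|K\|^2$. By Girsanov's theorem there is an
equivalent probability, at finite relative entropy, under which $u_0$ has
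law $\nu$. Hence $\rho=d\mu/d\nu$ is positive and $\log\rho\in L^1(\mu)$.
It also follows that $\mu$ is unique, since distinct ergodic laws are
mutually singular.

\section{Entropy production from path probabilities: an exact identity}
\label{sec:exact}

Our first task is to express $\sigma$ without the unknown density $\rho$.
Let $\mathcal P_0$ be the law of $z$ on $[0,t]$. Girsanov's theorem gives
\begin{equation}
\log\frac{d\mathcal P}{d\mathcal P_0}=\log\rho(u_0)+\frac I2
+\int_0^t\Big[\tfrac12(Jf(u_s),u_s)-\tfrac14\|Kf(u_s)\|^2\Big]ds,
\qquad I=\int_0^t(Jf(u_s),du_s),
\end{equation}
where $I$ is an It\^o integral. Time reversal preserves $\mathcal P_0$ and
the ordinary integral. It turns the left Riemann sums of $I$ into minus the
right ones, so it sends $I$ to $-I$ minus the covariation of $Jf(u)$ and
$u$. This covariation equals $2\int_0^t\Tr A(u_s)ds$. Indeed, each function
$(e_i,Jf(u))$ is $C^1$ on $L^2$ and contributes $2\int_0^tA_{ii}\,ds$. The
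indices $i>j$ together contribute $O[(\sum_{i>j}q_i)^{1/2}]$, by the
Cauchy--Schwarz inequality and the Lipschitz property of $Jf$. As in
Ref.~\cite{DZZ}, we arrive at
\begin{equation}
\Sigma(t)=\log\frac{\rho(u_0)}{\rho(u_t)}+I+\int_0^t\Tr A(u_s)\,ds .
\label{eq:Sigma}
\end{equation}
The boundary term has mean zero. Inserting Eq.~\eqref{eq:model} and
$u=z+Q^{1/2}p$, we obtain
\begin{equation}
\sigma=\av{(Kf(u),Kf(u)-p)}-\av{(Jf(u),z)}+\av{\Tr A(u)} .
\label{eq:raw}
\end{equation}

The last two terms can be combined by an integration by parts. Introduce
the stationary process
\begin{equation}
Y_t=\sqrt2\int_{-\infty}^te^{-(t-s)}A(u_s)^\tp dB_s .
\end{equation}
Let $\phi$ be a bounded $C^1$ function on $L^2$ with bounded gradient. On
$[-T,0]$ put $\chi_s=e^s-e^{-T}$ and
$u^\alpha_s=u_s+\alpha\chi_sQ^{1/2}e_i$. This process has the same initial
value as $u$. It solves Eq.~\eqref{eq:model} with $dB$ replaced by
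$dB+\theta^\alpha ds$, where
\begin{equation}
\sqrt2\,\theta^\alpha=\alpha(\dot\chi+\chi)e_i-K[f(u^\alpha)-f(u)] .
\end{equation}
By Girsanov's theorem the mean of
$\phi(u_0^\alpha)\exp[-\int(\theta^\alpha,dB)-\frac12\int\|\theta^\alpha\|^2ds]$
does not depend on $\alpha$. Since $\theta^\alpha/\alpha$ is bounded and
converges, we may differentiate at $\alpha=0$:
\begin{equation}
\chi_0\av{\partial_i\phi(u_0)}=\frac1{\sqrt2}
\Big\langle\phi(u_0)\int_{-T}^0\big((\dot\chi_s+\chi_s)e_i-\chi_sA(u_s)e_i,\,dB_s\big)\Big\rangle .
\end{equation}
As $T\to\infty$ this becomes
\begin{equation}
\av{\partial_i\phi(u_0)}
=\Big\langle\phi(u_0)\big[q_i^{-1/2}(e_i,z_0)-\tfrac12(e_i,Y_0)\big]\Big\rangle .
\end{equation}
Taking $\phi=(e_i,Kf(u))$ and summing over $i$ gives
$\av{\Tr A}=\av{(Jf,z)}-\frac12\av{(Kf,Y)}$. Since $Kf(u)=p+\dot p$,
Eq.~\eqref{eq:raw} reduces to
$\sigma=\av{(p+\dot p,\dot p-Y/2)}$. Stationarity of $\|p\|^2$ gives
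$\av{(p,\dot p)}=0$, and stationarity of $(p,Y)$ gives
$\av{(p,Y)}=\av{(\dot p,Y)}$. We conclude that, under (A) alone,
\begin{equation}
\sigma=\av{\|\dot p\|^2}-\av{(\dot p,Y)} .
\label{eq:exact}
\end{equation}
The entropy production is thus the mean square velocity of the synaptic
input, in units of the noise, minus its correlation with $Y$.

We can also decide exactly when $\sigma$ vanishes. If $J$ is multiplication
by a bounded function $a$, It\^o's formula identifies the last two terms of
Eq.~\eqref{eq:Sigma} with $U(u_t)-U(u_0)$, where
$U(u)=\int dx\,a(x)\int_0^{u(x)}f(s)ds$. Their mean is zero, so $\sigma=0$.

Conversely, suppose that $\sigma=0$. Then the generator is symmetric in
$L^2(\mu)$. Put $b_i=q_i^{-1/2}(e_i,u)-(e_i,Kf(u))$. Symmetry, applied to
$\phi$ and to the $i$th coordinate, gives
$\av{\partial_i\phi}=\av{b_i\phi}$ for smooth compactly supported functions
of finitely many coordinates. By approximation this holds for all bounded
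$C^1$ functions with bounded gradient. For $\phi$ smooth and compactly
supported in the first $n\ge i,j$ coordinates, we apply it twice:
\begin{equation}
\av{\partial_i\partial_j\phi}=\av{b_i\,\partial_j\phi}
=\av{(b_ib_j-\delta_{ij}+A_{ij})\phi}.
\end{equation}
The left side is symmetric in $i$ and $j$, so $A_{ij}=A_{ji}$ almost surely.
These functions are continuous and $\mu$ has full support. Hence $Jf'(u)$
is symmetric for every $u\in L^2$.

A bounded nonconstant $f$ has at least two different slopes. A constant
field at which the slope is nonzero shows that $J=J^\tp$. Fields taking two
values then show that $J$ commutes with the indicator function of every
measurable set. Therefore $J$ is multiplication by $a=J1$. We have proved
that
\begin{equation}
\sigma=0\quad\Longleftrightarrow\quad
w(x,y)=q(x,y)\,a(y)\ \text{ for some bounded function }a .
\label{eq:equilibrium}
\end{equation}
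The case of constant $a$ corresponds to the gradient structure of
Ref.~\cite{KT}. Condition~\eqref{eq:equilibrium} is far more restrictive
than the symmetry of $\Lambda\Gamma$ found in Ref.~\cite{LGS}. With
translation invariance it forces $w$ to be proportional to $q$. For a
finite network with independent noises it forbids every coupling between
different sites.

\section{Weak collective noise and the mean-field attractor}
\label{sec:attractor}

To evaluate Eq.~\eqref{eq:exact} we measure the collective strength of the
noise by
\begin{equation}
\eps=\sup_x\int|q(x,y)|\,dy\ \ge\ \|Q\| .
\end{equation}
We take $\eps\le1/2$ and assume that the noise on the modes excited by the
synapses is not much weaker than $\eps$:
\begin{itemize}
\item[(B)] The kernel of $K$ satisfies $\eps\int K(x,y)^2dx\le M^2$ for
almost every $y$.
\end{itemize}
For $N$ sites with independent noises of variance $v$ one has $\eps=v/N$
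and $K=\eps^{-1/2}W$, so (B) follows from (A). Continuum examples are given
in Sec.~\ref{sec:bulk}. From (B) we get
\begin{equation}
\|K\|_\HS\le M\eps^{-1/2},\quad
\|K\phi\|\le M\eps^{-1/2}\|\phi\|_{L^1},\quad
\|A(u)\|_\HS\le M^2,\quad
\|A(u)-A(u')\|_\HS\le M^2\|u-u'\| .
\label{eq:K}
\end{equation}

For a deterministic field $m$ let $\bar f(m)(x)=\av{f(m(x)+z(x))}$. The
mean-field equation is
\begin{equation}
\dot m=F(m)=-m+W\bar f(m).
\end{equation}
It depends on the noise only through $v$, and its flow $\Phi_t$ maps
$\mathcal B$ into itself for $t\ge0$. At a fixed point $m$ we denote by
$f_n(x)$ the $n$th derivative of $\bar f$ with respect to $m(x)$, and set
\begin{equation}
D=f_1,\qquad \Lambda=-1+WD,\qquad L=-1+KDQ^{1/2}.
\end{equation}
Note that $Q^{1/2}L=\Lambda Q^{1/2}$. We assume that the mean field relaxes
to stable fixed patterns, in the following sense.
\begin{itemize}
\item[(S)] There are a compact set $\mathcal M$ of fixed points, with
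distance function $\Delta(h)=\min_{m\in\mathcal M}\|h-m\|$, positive
constants $\delta,c_0,C_0$ and a function $T_*$ such that:
\begin{itemize}
\item[(S1)] $\Delta(\Phi_th)\le C_0e^{-c_0t}\Delta(h)$ whenever
$\Delta(h)\le\delta$ and $t\ge0$;
\item[(S2)] $\|\Lambda e^{t\Lambda}\|\le C_0e^{-c_0t}$ for all
$m\in\mathcal M$ and $t\ge0$;
\item[(S3)] for all $\alpha>0$ and $h\in\mathcal B$ there are $\psi$ with
$\|\psi\|<\alpha$ and $t\le T_*(\alpha)$ such that
$\Delta(\Phi_t(h+W\psi))<\delta$.
\end{itemize}
\end{itemize}
Conditions (S1) and (S2) express linear stability. They hold for finitely
many stable fixed points. They also hold for the translates of a bump whose
only neutral modes are the translations~\cite{Henry,KE}. By compactness of
$\mathcal B$, condition (S3) holds whenever $Wr$ is attracted to
$\mathcal M$ for a dense set of $r\in L^2$, so unstable states are allowed.
If $\|W\|\sup|f'|\le1-c_0$, the flow is a contraction and (S) holds with
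constants depending only on $c_0$ and $M$.

From now on $c$ and $C$ denote positive constants which depend only on $M$
and on the data in (S). We use the following standard facts about a
centered Gaussian vector $z$ whose covariance has norm at most
$\eps$~\cite{Bogachev,Pisier}.
\begin{itemize}
\item[(G1)] A Hilbert-valued function obeys the Poincar\'e inequality
$\av{\|X-\av X\|^2}\le\eps\av{\|\nabla X\|_\HS^2}$.
\item[(G2)] A real $b$-Lipschitz function deviates from its mean by more
than $a$ with probability at most $2e^{-a^2/(2b^2\eps)}$.
\item[(G3)] For a family of real functions and an independent copy $z'$ of
$z$, the Maurey--Pisier inequality gives
$\av{\sup_j(X_j-\av{X_j})}\le\frac\pi2\av{\sup_j(\nabla X_j(z),z')}$.
\item[(G4)] Of two centered Gaussian processes, the one with smaller
increment variances has the smaller mean supremum (Sudakov--Fernique).
\item[(G5)] For jointly Gaussian real $X,X'$ and $M$-Lipschitz $G,G'$, one
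has $|\mathrm{Cov}(G(X),G'(X'))|\le M^2|\mathrm{Cov}(X,X')|$.
\end{itemize}

The synaptic input obeys $\dot h=-h+Wf(h+z)$. The right side differs from
$F(h)$ in norm by at most
\begin{equation}
Z_t=\sup_{h'\in\mathcal B}\big\|W[f(h'+z_t)-\bar f(h')]\big\| .
\end{equation}
To estimate $Z$ we apply (G3) to the functions $(W^\tp\phi,f(Wr+z))$, with
$\|\phi\|\le1$ and $\|r\|\le2M$. Their gradients are
$(W^\tp\phi)f'(Wr+z)$. Since $|W^\tp\phi|\le M$ pointwise, two such
gradients are at distance at most
$M\|W^\tp(\phi-\phi')\|+M^2\|W(r-r')\|$. At fixed $z$ we may therefore use
(G4) to compare with $C\sqrt\eps\,[(W^\tp\phi,\zeta)+(Wr,\zeta')]$, where
$\zeta,\zeta'$ are independent white noises. This gives
$\av Z\le C\sqrt\eps\,\|W\|_\HS\le C\sqrt\eps$. As $Z$ is $M^2$-Lipschitz in
$z$, (G2) yields $\langle e^{cZ^2/\eps}\rangle\le2$. Gronwall's and Jensen's
inequalities then give
\begin{equation}
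\|h_t-\Phi_th_0\|\le e^{Ct}\int_0^tZ_s\,ds,\qquad
\Prob\Big(\int_0^tZ_s\,ds>a\Big)\le2e^{-ca^2/(t^2\eps)} .
\label{eq:Gronwall}
\end{equation}

We now show that $h$ is rarely far from $\mathcal M$. Write
$\Delta_t=\Delta(h_t)$ and fix $T_0$ with $C_0e^{-c_0T_0}\le1/2$. By (S1),
Eq.~\eqref{eq:Gronwall} and the boundedness of $\mathcal B$,
\begin{equation}
\Delta_{T_0}\le\tfrac12\Delta_0+C\int_0^{T_0}Z_s\,ds+C\,{\bf 1}_{\{\Delta_0>\delta\}} .
\label{eq:step}
\end{equation}
Hence $\Prob(\Delta_0\le\delta<\Delta_{T_0})\le2e^{-c_1/\eps}$ for some
$c_1>0$. In a stationary state, entering and leaving a set are equally
probable. For $t=jT_0$ we thus have
\begin{equation}
\Prob(\Delta_t\le\delta<\Delta_0)=\Prob(\Delta_0\le\delta<\Delta_t)
\le2j\,e^{-c_1/\eps}.
\label{eq:flux}
\end{equation}

On the other hand, a cheap shift of the noise brings any state close to
$\mathcal M$. Given a small $\alpha$, choose $\psi$ as in (S3) for the point
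$\Phi_1h_0$. Picking it from a countable dense set makes it a measurable
function of $h_0$. Let $\bar h_t=\Phi_th_0+tW\psi$ for $t\le1$, and let
$\bar h$ follow the flow afterwards. Then
$d\bar h/dt=F(\bar h)+W\theta$, where
\begin{equation}
\theta_t=\big[(1+t)\psi+\bar f(\Phi_th_0)-\bar f(\bar h_t)\big]{\bf 1}_{\{t\le1\}},
\qquad\|\theta_t\|\le C\alpha .
\end{equation}
Replace $dB$ by $dB+K\theta\,dt/\sqrt2$ after time zero, and call $h^c$ the
resulting synaptic input. With
$\vartheta_t=\int_0^te^{-(t-s)}\theta_sds$, the field
$\hat h=h^c+W\vartheta$ stays in $\mathcal B$ for small $\alpha$ and solves
$d\hat h/dt=-\hat h+Wf(\hat h+z)+W\theta$. Therefore
$\|\hat h_t-\bar h_t\|\le e^{Ct}\int_0^tZ_sds$. By (S3) and (S1) there is a
deterministic $t=j(\alpha)T_0$ at which
$\Delta(\bar h_t)+\|W\vartheta_t\|\le\delta/2$. It follows that
$\Prob(\Delta(h^c_t)>\delta)\le2e^{-c(\alpha)/\eps}$.

The shift is known at time zero, and
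$\int\|K\theta\|^2dt\le C\alpha^2/\eps$. The Cameron--Martin formula and
the Cauchy--Schwarz inequality give
\begin{equation}
\Prob(\Delta_0>\delta)\le2e^{-c(\alpha)/\eps}+\Prob(\Delta(h_t^c)\le\delta<\Delta_0)
\le2e^{-c(\alpha)/\eps}+e^{C\alpha^2/\eps}\,\Prob(\Delta_t\le\delta<\Delta_0)^{1/2}.
\end{equation}
We choose $\alpha$ so that $C\alpha^2\le c_1/4$. Then Eq.~\eqref{eq:flux}
gives $\Prob(\Delta_0>\delta)\le Ce^{-c/\eps}$. Taking fourth moments in
Eq.~\eqref{eq:step} and using stationarity, we find
$\|\Delta_0\|_4\le C\sqrt\eps$. Finally $\|\dot h\|\le C\Delta(h)+Z$, since
$F$ is Lipschitz and vanishes on $\mathcal M$. Altogether,
\begin{equation}
\|\Delta(h_t)\|_4+\|\dot h_t\|_4\le C\sqrt\eps .
\label{eq:local}
\end{equation}

\section{Entropy production around the attractor}
\label{sec:main}

The bound~\eqref{eq:local} allows us to linearize in the synaptic input
while keeping the full dependence on the local noise $z$. For a fixed
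$m\in\mathcal M$ define the centered fields
\begin{equation}
g_t=f(m+z_t)-\bar f(m),\qquad \tilde g_t=f'(m+z_t)-D .
\end{equation}
We need four estimates, valid for all $s$ and $t$:
\begin{equation}
\|Kg_t\|_4\le C,\qquad\|Wg_t\|_4\le C\sqrt\eps,\qquad
\av{\|K\tilde g_tW\|_\HS^4}\le C,\qquad
\|K\tilde g_tWg_s\|_2\le C\sqrt\eps .
\label{eq:four}
\end{equation}
The first three concern integrals $\int\Psi(x)G(x,z(x))dx$, where $\Psi$ is
Hilbert-valued and $G$ is centered and $M$-Lipschitz in $z(x)$. By (G1) and
(G2), the $\|\cdot\|_4$ norm of such an integral is at most
$C\sqrt\eps\,(\int\|\Psi\|^2dx)^{1/2}$. We take for $\Psi(x)$ in turn
$K(\cdot,x)$, $w(\cdot,x)$ and $K(\cdot,x)\otimes w(x,\cdot)$.

For the fourth estimate, (G5) gives
$|\av{(\tilde g_tWg_s)(x)}|\le M^3\eps$, so the mean of
$K\tilde g_tWg_s$ is $O(\sqrt\eps)$ by Eq.~\eqref{eq:K}. Its derivatives
with respect to $z_t$ and $z_s$ have Hilbert--Schmidt norms at most
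$M^2\eps^{-1/2}\|Wg_s\|$ and $M\|K\tilde g_tW\|_\HS$. Both are bounded in
mean square. The covariance of the pair $(z_t,z_s)$ has norm at most
$2\eps$, so (G1) bounds the variance by $C\eps$.

We also need $L$ to inherit the stability of $\Lambda$. The operator
$G_s=Le^{sL}$ solves $\dot G_s=-G_s+KD\Lambda e^{s\Lambda}Q^{1/2}$, and
$\|K\|\|Q^{1/2}\|\le M$. Thus (S2) implies
\begin{equation}
\|Le^{sL}\|\le Ce^{-cs}.
\label{eq:decay}
\end{equation}

Let now $T=C_1\log(1/\eps)\ge1$, with $C_1$ so large that all terms
$e^{-cT}$ below are at most $\eps^2$. Let $m$ be a point of $\mathcal M$
nearest to $h_{-3T}$, chosen measurably, and let $\pi$ be its law. By
Eq.~\eqref{eq:local}, the deviation $\eta_t=h_t-m$ satisfies
\begin{equation}
\|\eta_t\|_4\le CT\sqrt\eps\qquad(-3T\le t\le0).
\end{equation}
To decouple $m$ from the noise, let $B^*$ have the same increments as $B$
after time $-3T$ and independent increments before. Define $z^*$ from
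$B^*$ by Eq.~\eqref{eq:zp}. Then $z^*$ is independent of $m$, and
$\|z_t-z^*_t\|_4\le Ce^{-T}$ for $t\ge-2T$. We build $g$ and $\tilde g$ from
$m$ and $z^*$, so that Eq.~\eqref{eq:four} holds conditionally on $m$.

The field $\tilde p=p-K\bar f(m)$ satisfies $Q^{1/2}\tilde p=\eta$, and
therefore
\begin{equation}
\dot p=L\tilde p+Kg_t+R_t,\qquad
R_t=K\big[f(u_t)-f(m+z_t^*)-f'(m+z^*_t)\eta_t\big]+K\tilde g_t\eta_t .
\label{eq:R}
\end{equation}
The square bracket has $L^1$ norm at most
$M\|z_t-z_t^*\|+\frac M2\|\eta_t\|^2$. By Eq.~\eqref{eq:K} it contributes
$O(T^2\sqrt\eps)$ to $\|R_t\|_2$. In the last term we insert
\begin{equation}
\eta_t=e^{-(t+2T)}\eta_{-2T}+\int_{-2T}^te^{-(t-s)}W(g_s+\psi_s)\,ds,
\qquad\psi_s=f(u_s)-f(m+z_s^*),
\end{equation}
where $\|\psi_s\|_4\le CT\sqrt\eps$. For $t\ge-T$ the initial term is
negligible. The term with $g_s$ is controlled by the fourth estimate in
Eq.~\eqref{eq:four}, and the term with $\psi_s$ by the third. Hence
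$\|R_t\|_2\le CT^2\sqrt\eps$ on $[-T,0]$.

Solving Eq.~\eqref{eq:R} on this interval gives
\begin{equation}
\dot p_0=Le^{TL}\tilde p_{-T}+Kg_0+R_0+\int_0^TLe^{sL}(Kg_{-s}+R_{-s})\,ds .
\end{equation}
Since $\|\tilde p\|\le C\eps^{-1/2}$, Eq.~\eqref{eq:decay} shows that
\begin{equation}
\|\dot p_0-V\|_2\le CT^2\sqrt\eps,\qquad
V=Kg_0+\int_0^\infty Le^{sL}Kg_{-s}\,ds .
\label{eq:V}
\end{equation}
Similarly, It\^o's isometry on $[-2T,0]$ and Eq.~\eqref{eq:K} give
\begin{equation}
\|Y_0-Y^*\|_2\le CT\sqrt\eps,\qquad
Y^*=\sqrt2\int_{-\infty}^0e^sA(m+z^*_s)^\tp dB^*_s ,
\end{equation}
where $Y^*$ is defined conditionally on $m$. Both $V$ and $Y^*$ are bounded
in mean square. The identity~\eqref{eq:exact} therefore becomes
\begin{equation}
\sigma=\int\pi(dm)\,\av{(V,V-Y^*)}_m+O(T^2\sqrt\eps).
\label{eq:reduced}
\end{equation}

What remains is a Gaussian average at fixed $m$, and we drop the stars.
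Write $g=Dz+g^\nl$, where $g^\nl$ contains the Hermite polynomials of degree
$n\ge2$. Accordingly $V=V_1+V_2$. Likewise $Y=Y_1+Y_2$, where $f'(m+z)$ is
replaced by $D$ in $Y_1$ and by $\tilde g$ in $Y_2$. The terms $V_1,Y_1$
are linear in the noise, while $V_2,Y_2$ lie in the Wiener chaoses of
higher order. By orthogonality,
\begin{equation}
\av{(V,V-Y)}=\av{(V_1,V_1-Y_1)}+\av{\|V_2\|^2}-\av{(V,Y_2)} .
\label{eq:three}
\end{equation}
We treat the three terms in turn.

For the first term put $\bar A=1+L$, $E_s=e^{sL}-e^{-s}$ and
$\Xi=L^\tp-L$. Substituting Eq.~\eqref{eq:zp} into Eq.~\eqref{eq:V}, the
coefficient of $\sqrt2\,dB_{-s}$ in $V_1$ is
\begin{equation}
e^{-s}\bar A+\int_0^sLe^{rL}\bar A\,e^{-(s-r)}dr=\dot E_s=LE_s+e^{-s}\bar A .
\end{equation}
It decays exponentially in Hilbert--Schmidt norm. The corresponding
coefficient in $Y_1$ is $e^{-s}\bar A^\tp$. It\^o's isometry gives
\begin{equation}
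\av{(V_1,V_1-Y_1)}=2\int_0^\infty\Tr\big[\dot E\,(E^\tp L^\tp+e^{-s}\Xi)\big]ds
=\int_0^\infty\Tr\big[\Xi\dot E\,(E^\tp+2e^{-s})\big]ds .
\end{equation}
The second equality holds because $\Tr[(L+L^\tp)\dot EE^\tp]$ is the
derivative of $\Tr[LEE^\tp]$, which vanishes at $s=0$ and at $s=\infty$. We
next use $\Tr\Xi=0$, $\Tr[\Xi E^\tp]=-\Tr[\Xi E]$ and
$\int e^{-s}E\,ds=\int e^{-s}\dot E\,ds$. The last expression then equals
\begin{equation}
\int_0^\infty\Tr\big[\Xi(\dot E-e^{-s})(E^\tp+e^{-s})\big]ds
=\int_0^\infty\Tr\big[\Xi Le^{sL}e^{sL^\tp}\big]ds .
\end{equation}
Since $\Xi=Q^{1/2}(DJ^\tp-JD)Q^{1/2}$ and $Q^{1/2}L=\Lambda Q^{1/2}$, this is
\begin{equation}
\sigma_\lin(m)=\Tr\big[(\Lambda^\tp\Gamma^{-1}-\Gamma^{-1}\Lambda)\Lambda\mathsf C\big],
\qquad\Lambda\mathsf C=\int_0^\infty\Lambda e^{s\Lambda}\Gamma e^{s\Lambda^\tp}ds ,
\label{eq:slin}
\end{equation}
where $\Lambda^\tp\Gamma^{-1}-\Gamma^{-1}\Lambda$ stands for the bounded
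operator $(DJ^\tp-JD)/2$. We have recovered Eq.~\eqref{eq:LGS} with the
noise-averaged gain $D$. The product $\Lambda\mathsf C$ is finite by (S2),
even when a neutral mode makes $\mathsf C$ infinite.

For the second term, Mehler's formula gives
\begin{equation}
\av{g^\nl_t(x)g^\nl_0(y)}=\sum_{n\ge2}e^{-n|t|}S_n(x,y),\qquad
S_n(x,y)=\frac{f_n(x)f_n(y)}{n!}\,q(x,y)^n .
\end{equation}
Each $S_n$ is a nonnegative operator. By Eq.~\eqref{eq:V}, $V_2$ is obtained
from $Kg^\nl$ through a linear filter. Its transfer function is
$1+\int_0^\infty Le^{sL}e^{-i\omega s}ds=i\omega(i\omega-L)^{-1}$ for
$\omega\ne0$. Hence $\av{\|V_2\|^2}$ equals
\begin{equation}
\sigma_\nl(m)=\sum_{n\ge2}\int\frac{d\omega}{2\pi}\,
\frac{2n\,\omega^2}{n^2+\omega^2}\,
\big\|(i\omega-L)^{-1}KS_n^{1/2}\big\|_\HS^2 .
\label{eq:snl}
\end{equation}

The third term is small. For a bounded operator $G$ and $t\le0$, Gaussian
integration by parts~\cite{Nualart} gives
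\begin{equation}
\av{(GKg_t,Y_2)}=2\int_{-\infty}^te^{2s-t}
\av{\Tr\big[Q^{1/2}GK\,f'(m+z_t)\,W\tilde g_s\big]}ds .
\end{equation}
The kernel $H$ of $Q^{1/2}GK$ has $L^2$ norm at most $M\|G\|$. By (G5) the
averaged trace is bounded in absolute value by
$M^3\iint|H(x,y)||q(x,y)|\,dx\,dy$. Since $\iint q^2\le M\eps$, this is at
most $C\|G\|\sqrt\eps$. Using $G=1$ and $G=Le^{|t|L}$ in Eq.~\eqref{eq:V},
we obtain $|\av{(V,Y_2)}|\le C\sqrt\eps$.

Eqs.~\eqref{eq:reduced} and~\eqref{eq:three} now give our main result.
\emph{Under assumptions (A), (B) and (S), and for $\eps\le1/2$, the entropy
production rate of the nonlinear model~\eqref{eq:model} satisfies}
\begin{equation}
\Big|\,\sigma-\int_{\mathcal M}\big[\sigma_\lin(m)+\sigma_\nl(m)\big]\pi(dm)\Big|
\le C\sqrt\eps\,\log^2(1/\eps).
\label{eq:main}
\end{equation}
\emph{Here $\sigma_\lin$ and $\sigma_\nl$ are given by Eqs.~\eqref{eq:slin}
and~\eqref{eq:snl}, $\pi$ is the stationary law of the point of
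$\mathcal M$ nearest to the synaptic input, and $C$ depends only on $M$ and
on the data in (S).}

The law $\pi$ drops out when $\mathcal M$ is a single point. It also drops
out when $\mathcal M$ consists of the translates of one bump in a
translation invariant model. The constant does not depend on the number of
sites or on the correlation length.

The new term is not a small correction. The frequencies $|\omega|\ge1$
carry at least half of each Lorentzian weight $2n/(n^2+\omega^2)$ in
Eq.~\eqref{eq:snl}, and $\|L\|\le1+M^2$. Therefore
\begin{equation}
\sigma_\nl(m)\ge\frac{\av{\|Kg^\nl\|^2}}{2(2+M^2)^2}.
\end{equation}
For $N$ sites with independent noises the numerator equals
$v^{-1}\iint w(x,y)^2\av{g^\nl(y)^2}dx\,dy$. Here $\av{g^\nl(y)^2}>0$ is
the mean square error of the best affine fit to the sigmoid at the site
$y$. This lower bound contains no negative power of $N$, and it is
insensitive to the symmetry of $w$.

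\section{Entropy production in the bulk: a formula mode by mode}
\label{sec:bulk}

Let $\Omega$ be a continuous or discrete torus of dimension $d$, and let
$w$ and $q$ depend only on $x-y$. We write
$w_\kk=\int e^{-i\kk\cdot x}w(x)dx$, and similarly for $q$ and its powers.
Consider a homogeneous fixed point $m=w_{\bf 0}\bar f(m)$, with
\begin{equation}
\lambda_\kk=-1+f_1w_\kk=-\kappa_\kk+i\omega_\kk,\qquad\kappa_\kk>0 .
\end{equation}
We take $\mathcal M=\{m\}$. If several such states coexist, the formulas
below are to be averaged with $\pi$.

All operators are now diagonal in Fourier space. The eigenvalues of $L$,
$K^\tp K$ and $S_n$ are $\lambda_\kk$, $|w_\kk|^2/q_\kk$ and
$f_n^2(q^n)_\kk/n!$. Eq.~\eqref{eq:slin} gives
$\sum_\kk\omega_\kk^2/\kappa_\kk$. In Eq.~\eqref{eq:snl} we write
$\omega^2=(n^2+\omega^2)-n^2$ and convolve two Lorentzians:
\begin{equation}
\int\frac{d\omega}{2\pi}\,\frac{2n\,\omega^2}{(n^2+\omega^2)\,|i\omega-\lambda_\kk|^2}
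=\frac n{\kappa_\kk}-\frac{n^2}{\kappa_\kk}\,\frac{n+\kappa_\kk}{(n+\kappa_\kk)^2+\omega_\kk^2}.
\label{eq:integral}
\end{equation}
Up to the error in Eq.~\eqref{eq:main}, we find
\begin{equation}
\sigma=\sum_\kk\bigg[\frac{\omega_\kk^2}{\kappa_\kk}
+|w_\kk|^2\sum_{n\ge2}\frac{f_n^2}{n!}\,\frac{(q^n)_\kk}{q_\kk}\,
\frac{n\,(n+\kappa_\kk+\omega_\kk^2/\kappa_\kk)}{(n+\kappa_\kk)^2+\omega_\kk^2}\bigg].
\label{eq:bulkgeneral}
\end{equation}
Unlike the linear result, this depends on the spatial correlations of the
noise.

On a lattice with independent noises $(q^n)_\kk/q_\kk=v^{n-1}$. In the
continuum we take $q(x)=v\,\Theta(x/\ell)$ for small $\ell$, where
$\Theta\ge0$ is continuous and compactly supported, with $\Theta(0)=1$.
Suppose that, for some $s>d$, its Fourier transform is bounded below by a
positive multiple of $(1+|\kk|)^{-s}$, and that
$w_\kk=O((1+|\kk|)^{-s})$. Then $\eps=v\ell^d\int\Theta$ and $w_\kk/q_\kk$
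is bounded. Moreover $\eps\sum_\kk|w_\kk|^2/q_\kk$ is bounded uniformly in
$\ell$, so (A) and (B) hold with a fixed $M$. The mean-field equation, and
with it (S), does not depend on $\ell$.

As $\ell\to0$, the ratio $(q^n)_\kk/q_\kk$ tends to
$v^{n-1}\int\Theta^n/\int\Theta$ and is bounded by a multiple of
$v^{n-1}(1+|\kk|)^s$. The integral~\eqref{eq:integral} is bounded uniformly
in $n$ and $\kk$, and $\sum_{n\ge1}f_n^2v^n/n!$ is the variance of $f(m+z)$.
Dominated convergence therefore turns Eq.~\eqref{eq:bulkgeneral} into
Eq.~\eqref{eq:bulk}, with
\begin{equation}
c_n=\frac{f_n^2\,v^{n-1}}{n!}\times
\begin{cases}
1&\text{on a lattice},\\
\int\Theta^n\big/\!\int\Theta&\text{in the continuum}.
\end{cases}
\label{eq:cn}
\end{equation}
Since $\sum_{n\ge2}c_n\le v\av{f''(m+z)^2}/2$, the linear theory is
recovered when the local variance is small.

For a symmetric kernel $\omega_\kk=0$, and only the new term is left:
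\begin{equation}
\sigma=\sum_\kk w_\kk^2\sum_{n\ge2}c_n\,\frac n{n+\kappa_\kk}.
\label{eq:symmetric}
\end{equation}
This is strictly positive for every $w\neq0$, because $f$ is not affine.

As an example, let $f(u)$ be the standard normal distribution function of
$\beta(u-u^*)$, on a lattice, with $m=u^*=w_{\bf 0}/2$. Then
$\av{g_t(x)g_0(x)}=(2\pi)^{-1}\arcsin(be^{-|t|})$, where
$b=\beta^2v/(1+\beta^2v)$. The $c_n$ are read off from the Taylor series of
the arcsine. Using $(n+\kappa)^{-1}=\int_0^1r^{n+\kappa-1}dr$, we sum
Eq.~\eqref{eq:symmetric} to
\begin{equation}
\sigma=\sum_\kk(1-\kappa_\kk)^2\int_0^1r^{\kappa_\kk}
\bigg[\frac1{\sqrt{1-b^2r^2}}-1\bigg]dr .
\end{equation}
For a steep sigmoid, a weakly damped mode thus contributes about $\pi/2-1$
per relaxation time, where the linear theory gives zero.

The new term also matters near an oscillatory instability. If we let
$\kappa_\kk\to0$ in Eq.~\eqref{eq:bulk} at fixed $\omega_\kk\ne0$, the
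divergence $\omega_\kk^2/\kappa_\kk$ of the linear theory is multiplied by
\begin{equation}
1+|w_\kk|^2\sum_{n\ge2}\frac{n\,c_n}{n^2+\omega_\kk^2}.
\end{equation}

\section{Conclusions}
\label{sec:concl}

We have extended the entropy production formula of Ref.~\cite{LGS} to the
nonlinear Amari model. The identity~\eqref{eq:exact} and the equilibrium
condition~\eqref{eq:equilibrium} hold at any coupling and noise strength.
When the collective noise is weak, Eq.~\eqref{eq:main} gives the rate as
the linear formula with an averaged gain, plus an explicit nonnegative
term.

The origin of the second term is simple. The local fluctuations, passed
through the nonlinear part of the sigmoid, drive the collective modes with
a colored noise as strong as the external one. At leading order the
collective modes do not act back on this noise. The resulting one-way
coupling is irreversible even when the synaptic kernel is symmetric. A
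linear model, even one with the correct averaged gain, misses this
contribution.

Some questions remain open. Assumption (S) excludes bifurcation points,
traveling waves and sustained oscillations, although Eq.~\eqref{eq:exact}
still holds there. When inequivalent stable states coexist, we have not
computed their weights $\pi$. We do not claim that the error bound in
Eq.~\eqref{eq:main} is optimal. Discontinuous activation functions, delays
and multiplicative noise also lie outside the present treatment.

\end{document}
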